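\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[top=1in,bottom=1.25in,left=1.1in,right=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Om}{\Omega}
\newcommand{\cD}{\mathcal D}
\newcommand{\cV}{\mathcal V}
\newcommand{\cP}{\mathcal P}
\newcommand{\bD}{\mathbb D}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ud}{\dot u}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\dv}{div}

\title{Large-data strong solutions for a viscoelastic string\\ coupled to the Navier--Stokes equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A viscoelastic string without bending stiffness bounds a two-dimensional viscous incompressible fluid from above. A damped wave equation is thus coupled to the Navier--Stokes equations in an unknown domain. The energy does not bound the slope of the string, and strong solutions were known only for short times or small data. We prove that for arbitrarily large data a unique strong solution exists for all times if the fluid is infinitely deep, and until the string reaches the bottom otherwise. The proof rests on an estimate for the time-differentiated system whose constants depend neither on the maximal slope nor on the curvature of the boundary. It is closed by two identities of Rellich type, which bound the force on the string with the loss of only one power of the slope.
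\end{abstract}

\section{Introduction}

The regularity problem for a fluid with a flexible wall is circular. The usual estimates for the fluid stress depend on the shape of the wall, and this shape is driven by the stress. The known results for large data break the circle with the bending energy. It bounds a one-dimensional wall in $H^2$, so that the fluid domain is uniformly of class $C^{1,1/2}$ from the outset. A wall that only resists stretching is merely bounded in $H^1$. Corners, cusps and vertical tangents are then compatible with the energy inequality, even if the wall is viscoelastic.

We show that none of these singularities can form in a viscoelastic string that stays away from the bottom. The system is the generalized string model of hemodynamics \cite{QTV}, whose strong solutions were first studied by Beir\~ao da Veiga \cite{BdV}. It is stated in \eqref{fluid}--\eqref{init}. Our result, Theorem~\ref{main}, relates to the existing theory as follows.
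\begin{itemize}
\item For the damped wave equation, strong solutions were constructed in \cite{BdV,Leq} under restrictions on the time interval or on the size of the data. We remove these restrictions, up to contact with the bottom. We also admit nonlinear tension laws.
\item The large-data theorems for damped walls \cite{GH,Br} and for undamped walls \cite{SS,BMSS,Liu} all require a positive bending stiffness. To our knowledge, ours is the first such theorem in which the energy does not keep the boundary Lipschitz.
\item In infinite depth the solution is global, with no smallness assumption and no geometric alternative.
\end{itemize}

Weak solutions for fluids with elastic walls are constructed in \cite{CDEG,Gr,MC,CGH}, among other works. Local strong solutions for several wall models, including the undamped wave equation, are obtained in \cite{GHL}. Grandmont and Hillairet \cite{GH} proved global regularity and absence of contact for a damped beam. Schwarzacher and Su \cite{SS} proved regularity up to contact without damping, and Liu \cite{Liu} recently excluded contact in that case. Curved reference configurations are treated in \cite{Br,BMSS}. So damping is not needed for regularity when there is bending. Here we prove that bending is not needed when there is damping.

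Our starting point is the idea of \cite{SS}, which for fixed domains goes back to Ladyzhenskaya \cite{La}. One differentiates the coupled system in time, tests with a solenoidal correction of the time derivative, and closes with the borderline $L^4$ interpolation. In \cite{SS} the bending energy enters twice. It controls the coefficients of the transformed equations, and it puts $\norm{\partial_t\partial_x^2\eta}_{L^2}^2$ on the left-hand side, where $\eta$ is the displacement. We avoid the first use by differentiating in the moving domain, along a vector field that involves the velocity of the wall but not its shape. With $Y$ the squared $L^2$ norm of the accelerations and $\cD\in L^1(0,T)$ essentially the dissipation, this gives
\begin{equation}\label{intro1}
Y'\lesssim \cD\,Y+\cD^{1/2}\norm{\partial_t\partial_x^2\eta}_{L^2}^2 .
\end{equation}
{\em The main new step is the complementary bound}
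\begin{equation}\label{intro2}
\norm{\partial_t\partial_x^2\eta}_{L^2}^2\lesssim \cD^{1/2}\big(Y+\norm{\partial_x^2\eta}_{L^2}^2\big).
\end{equation}
The two powers of $\cD$ add up to exactly one, so Gr\"onwall's lemma applies.

To prove \eqref{intro2} we need to know precisely how the fluid force depends on the slope. Rellich identities for the Stokes system in Lipschitz domains are due to Fabes, Kenig and Verchota \cite{FKV}. For harmonic functions below a graph, Agrawal and Alazard \cite{AA} obtained Rellich inequalities that are independent of the slope. We observe that such a bound holds for the wall vorticity of a viscous flow if the wall moves vertically, since the pressure then drops out. The pressure is recovered from a real form of Cauchy's theorem for the square of a holomorphic function. The convective term is handled by Widman's hole-filling argument \cite{Wi}.

\subsection{Statement of the problem}
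Let $\T=\R/L\mathbb Z$, and let $b\in(0,\infty]$ be the depth of the fluid at rest. For a displacement $\eta>-b$ we set
\[
\Om_\eta=\{(x,y)\in\T\times\R:\ -b<y<\eta(x)\},\qquad \Gamma_\eta=\{y=\eta(x)\},\qquad \nu=(-\partial_x\eta,1).
\]
After a change of units the density and the viscosity of the fluid equal one. The velocity $u=(u_1,u_2)$ and the pressure $p$ solve
\begin{equation}\label{fluid}
\partial_tu+u\cdot\nabla u-\Delta u+\nabla p=0,\qquad \dv u=0\qquad\text{in }\Om_{\eta(t)} .
\end{equation}
The string moves vertically and obeys
\begin{equation}\label{string}
\rho_s\partial_t^2\eta-\partial_x\big(g(\partial_x\eta)\big)-\gamma\partial_t\partial_x^2\eta+\kappa\eta=F,\qquad
F=-e_2\cdot(2\bD u-p\,\mathbb I)\big|_{\Gamma_\eta}\nu ,
\end{equation}
where $\bD u$ is the symmetric part of $\nabla u$. We assume
\[
\rho_s,\gamma>0,\qquad \kappa\ge0,\qquad g\in C^1(\R),\qquad g'\in L^\infty(\R),\qquad G(s):=\int_0^sg\ge0 .
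\]
The classical model is $g(s)=\beta s$ with $\beta\geq0$. The capillary law $g(s)=\beta s/\sqrt{1+s^2}$ is also admitted. The fluid adheres to the string and, if $b<\infty$, to the bottom:
\begin{equation}\label{kin}
u(t,x,\eta(t,x))=\partial_t\eta(t,x)\,e_2,\qquad u(t,x,-b)=0 .
\end{equation}
For $b=\infty$, conditions at $y=-b$ are always replaced by square integrability. Finally,
\begin{equation}\label{init}
u(0)=u_0,\qquad \eta(0)=\eta_0,\qquad \partial_t\eta(0)=\eta_1 .
\end{equation}
We require of the data that
\begin{equation}\label{data}
\begin{gathered}
\eta_0,\eta_1\in H^2(\T),\qquad \int_\T\eta_0=\int_\T\eta_1=0,\qquad \min_\T\,(b+\eta_0)>0,\\
u_0\in H^2(\Om_{\eta_0}),\qquad \dv u_0=0,\qquad u_0|_{\Gamma_{\eta_0}}=\eta_1e_2,\qquad u_0|_{y=-b}=0 .
\end{gathered}
\end{equation}
The energy is
\[
E=\frac12\int_{\Om_\eta}|u|^2+\int_\T\Big(\frac{\rho_s}2|\partial_t\eta|^2+G(\partial_x\eta)+\frac\kappa2\eta^2\Big),
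\]
and $E_0$ denotes its initial value.

\subsection{Main results}
We call $(u,p,\eta)$ a {\em strong solution} on $[0,T]$ if $b+\eta>0$ on $[0,T]\times\T$,
\begin{gather*}
\eta\in W^{1,\infty}(0,T;H^2(\T))\cap W^{2,\infty}(0,T;L^2(\T)),\\
u\in L^\infty(0,T;H^2(\Om_\eta)),\qquad \partial_tu,\ \nabla p\in L^\infty(0,T;L^2(\Om_\eta)),
\end{gather*}
and \eqref{fluid}--\eqref{init} hold almost everywhere or in the sense of traces. With $\omega_0$ the initial vorticity, we measure the data by
\[
X_0=1+\norm{\eta_0}_{H^2}^2+\norm{\eta_1}_{H^2}^2+\norm{\Delta u_0-u_0\cdot\nabla u_0}_{L^2(\Om_{\eta_0})}^2+\norm{\partial_x\eta_0\;\omega_0(\cdot,\eta_0)}_{L^2(\T)}^2 .
\]
This number is finite under \eqref{data}.

\begin{thm}\label{main}
Assume \eqref{data}. There are $T^*\in(0,\infty]$ and a triple $(u,p,\eta)$ which, for every $T<T^*$, is the unique strong solution of \eqref{fluid}--\eqref{init} on $[0,T]$, and which has the following properties.
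\begin{enumerate}
\item[(a)] If $b=\infty$, then $T^*=\infty$.
\item[(b)] If $b<\infty$ and $T^*<\infty$, then $\min_\T(b+\eta(t))\to0$ as $t\to T^*$.
\item[(c)] If $T<T^*$ and $b+\eta\ge\delta>0$ on $[0,T]\times\T$, then
\[
\operatorname*{ess\,sup}_{(0,T)}\Big(\norm{\partial_tu}_{L^2(\Om_\eta)}^2+\norm{\partial_t^2\eta}_{L^2(\T)}^2+\norm{\partial_x^2\eta}_{L^2(\T)}^2\Big)+\int_0^T\norm{\partial_t^2\partial_x\eta}_{L^2(\T)}^2\dd t\le C X_0 .
\]
Here $C$ depends only on $T$, $\delta$, $E_0$, $\norm{\eta_0}_{H^1}$ and the parameters of the model.
\end{enumerate}
\end{thm}

\begin{cor}\label{cor}
Let $b<\infty$ and $g(s)=\beta s$. If $E_0<6\beta b^2/L$, then $T^*=\infty$.
\end{cor}

The corollary restricts neither the maximal slope of $\eta_0$ nor the higher norms of the data. Two questions are not settled here. We do not know whether contact can occur in finite depth at large energy; the distance estimates of \cite{GH,Liu} use the bending energy. And our proof needs $\gamma>0$, so it does not cover a string with neither bending nor damping.

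\subsection{Organization of the paper}
Section~\ref{s2} sets up the function spaces, the change of variables and a class of approximate solutions. Section~\ref{s3} contains the proof of \eqref{intro1}, and Section~\ref{s4} that of \eqref{intro2}. In Section~\ref{s5} we combine the two estimates in a Galerkin scheme with two levels, prove uniqueness, and deduce the main results.

\section{Preparation and preliminaries}\label{s2}

\subsection{Notation}
We write $v=\partial_t\eta$ and $\omega=\partial_xu_2-\partial_yu_1$. The subscripts $t,x,y$ denote derivatives. The $L^q$ norm on $\Om_\eta$ or on $\T$ is $\norm\cdot_q$, and $\norm\cdot=\norm\cdot_2$. Traces on $\Gamma_\eta$ are always integrated with respect to $\mathrm dx$, not arc length. We put
\[
\norm{\phi}_\Gamma^2=\int_\T|\phi(x,\eta(x))|^2\dd x,\qquad
[\phi]^2=\operatorname*{ess\,sup}_{x\in\T}\int_{-b}^{\eta(x)}|\phi(x,y)|^2\dd y .
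\]

Fix $T>0$ and $0<\delta<\min\{1,\min(b+\eta_0)\}$. Unless stated otherwise, the constants hidden in $\lesssim$ depend only on the quantities listed in Theorem~\ref{main}(c). In particular, {\em they depend neither on $\norm{\eta_x}_\infty$ nor on $\norm{\eta_{xx}}$.} Set
\[
A=\sqrt L\,\Big(\norm{\partial_x\eta_0}+\sqrt{T(E_0+1)/\gamma}\Big),\qquad y_0=\max\{-b,-A-1\}.
\]
Then $\eta_0>y_0+\delta$. We fix a smooth function $\chi:\R\to[0,1]$ with $\chi=0$ for $y\le y_0+\delta/4$ and $\chi=1$ for $y\ge y_0+\delta/2$.

\subsection{Admissible fields and boundary identities}
For $\eta\in H^2(\T)$ with $\eta>-b$, let $V_\eta$ be the space of solenoidal $\phi\in H^1(\Om_\eta;\R^2)$ which vanish on the bottom and equal $\psi e_2$ on $\Gamma_\eta$ for some $\psi\in H^1(\T)$. We call $\psi$ the {\em wall velocity} of $\phi$ and set
\[
|\phi|_0^2=\norm\phi^2+\norm\psi^2,\qquad |\phi|_1^2=\norm\phi_{H^1}^2+\norm\psi_{H^1}^2 .
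\]
The flux of $\phi$ through any horizontal line below $\Gamma_\eta$ equals $\int_\T\psi$. Hence $\int_\T\psi=0$, also when $b=\infty$. For $u,\phi\in V_\eta$ we have $u_1,\phi_1\in H^1_0(\Om_\eta)$, and therefore $\int\nabla u:(\nabla\phi)^\top=\int\dv u\,\dv\phi=0$. Thus
\begin{equation}\label{korn}
2\int_{\Om_\eta}\bD u:\nabla\phi=\int_{\Om_\eta}\nabla u:\nabla\phi .
\end{equation}

Let $u\in V_\eta\cap H^2$ have wall velocity $v$, and let $a$ be the trace of $\partial_yu_1$ on $\Gamma_\eta$. Differentiating the boundary condition and using $\dv u=0$, we find on $\Gamma_\eta$
\begin{equation}\label{traces}
\partial_xu+\eta_x\partial_yu=v_xe_2,\qquad \partial_yu=a\,(1,\eta_x),\qquad \omega=v_x-(1+\eta_x^2)\,a .
\end{equation}
Consequently the force in \eqref{string} is
\begin{equation}\label{force}
F=(p+\eta_x\omega)|_{\Gamma_\eta}.
\end{equation}
Suppose that $\nabla p\in L^2$, and that $\phi\in H^1(\Om_\eta)$ vanishes on the bottom and equals $\psi e_2$ on $\Gamma_\eta$. Then
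\begin{equation}\label{green}
\int_{\Om_\eta}(\Delta u-\nabla p)\cdot\phi+\int_{\Om_\eta}(2\bD u:\nabla\phi-p\dv\phi)+\int_\T F\psi=0 .
\end{equation}
For $b=\infty$ we use this only for fields $\phi$ that are solenoidal with zero vertical flux below some level. A cut-off at depth $k$ then causes an error bounded by $C\norm\phi(\norm{\nabla u}+\norm{\nabla p})$, with norms over $\T\times(-k-1,-k)$. This error tends to zero.

If $\eta\ge y_0+\delta$ and $\psi$ has mean zero, we define
\begin{equation}\label{lift}
W\psi=\big(-\chi'(y)\,\partial_x^{-1}\psi(x),\ \chi(y)\psi(x)\big),
\end{equation}
where $\partial_x^{-1}\psi$ is the primitive with mean zero. This field lies in $V_\eta$ and has wall velocity $\psi$. Its formula does not involve $\eta$.

\subsection{Change of variables}
Let $\Theta$ be the flow of $\chi$, that is, $\partial_s\Theta=\chi(\Theta)$ and $\Theta(0,y)=y$. Suppose that $\eta\in H^2(\T)$ has mean zero and $\eta>y_0+\delta/2$. Then $\chi=1$ between $0$ and $\eta(x)$. So
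\[
\Phi_\eta(x,y)=\big(x,\Theta(\eta(x),y)\big)
\]
maps the flat domain $\Om_0$ onto $\Om_\eta$. The associated Piola transform is
\[
(P_\eta\hat\phi)\circ\Phi_\eta=\frac{\nabla\Phi_\eta\,\hat\phi}{\det\nabla\Phi_\eta}
=\Big(\frac{\hat\phi_1}{\Theta_y},\ \hat\phi_2+\frac{\Theta_s}{\Theta_y}\,\eta_x\hat\phi_1\Big).
\]
It preserves wall velocities. It is an isomorphism from $V_0$ onto $V_\eta$, because $\norm{\eta_{xx}\hat\phi_1}\le\norm{\eta_{xx}}[\hat\phi_1]$. Its norm depends on $\norm\eta_{H^2}$, and for this reason all estimates will be made in $\Om_\eta$.

If $\eta$ depends on time, the Eulerian velocity of $\Phi_\eta$ is
\[
w=v(t,x)\chi(y)\,e_2 .
\]
With $D_t=\partial_t+w\cdot\nabla$ we have
\begin{equation}\label{transport}
\frac{\mathrm d}{\mathrm dt}\int_{\Om_\eta}q=\int_{\Om_\eta}(D_tq+q\dv w),\qquad D_t\partial_jq=\partial_jD_tq-\partial_jw\cdot\nabla q .
\end{equation}
For $\phi=P_\eta\hat\phi$ with $\hat\phi$ independent of time,
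\begin{equation}\label{K}
D_t\phi=K\phi,\qquad\text{where}\quad K\phi:=\phi\cdot\nabla w-(\dv w)\phi=\phi_1\,(-v\chi',\ v_x\chi).
\end{equation}
For $u=P_\eta\hat u$ we define
\[
\ud=P_\eta\partial_t\hat u=D_tu-Ku .
\]
This field is solenoidal and has wall velocity $v_t$. It is the Eulerian form of the corrected time derivative of \cite{SS}.

\subsection{Energy estimate}
Let $\cP_n$ be the space of trigonometric polynomials on $\T$ with mean zero and degree at most $n$. Let $\Pi_n$ be the $L^2$ projection onto $\cP_n$, and let $\cV_n$ consist of the fields in $V_0$ with wall velocity in $\cP_n$.

Let $\cV$ be a closed subspace of $\cV_n$ and $T'\le T$. A {\em $\cV$-solution} on $[0,T']$ is a pair $(u,\eta)$ with the following properties. We have $u=P_\eta\hat u$, where $\hat u\in H^1(0,T';\cV)$ has wall velocity $v$, and $\eta=\eta_0+\int_0^tv\ge y_0+\delta$. The initial energy is at most $E_0+1$. Finally, for almost every $t$ and all $\phi\in P_{\eta(t)}\cV$ with wall velocity $\psi$,
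\begin{equation}\label{weak}
\int_{\Om_\eta}\big(D_tu+(u-w)\cdot\nabla u\big)\cdot\phi+\int_{\Om_\eta}\nabla u:\nabla\phi
+\int_\T\Big(\rho_sv_t\psi+\big(g(\eta_x)+\gamma v_x\big)\psi_x+\kappa\eta\psi\Big)=0 .
\end{equation}

Taking $\phi=u$, and noting that $u=w$ on $\partial\Om_\eta$, we get
\begin{equation}\label{energy}
E(t)+\int_0^t\big(\norm{\nabla u}^2+\gamma\norm{v_x}^2\big)=E(0).
\end{equation}
By \eqref{korn} and \eqref{green}, strong solutions satisfy this identity as well. We introduce
\[
\cD=1+|u|_1^2,\qquad Y=1+\norm\ud^2+\rho_s\norm{v_t}^2,\qquad S=|\ud|_1,\qquad R=\norm{v_{xx}} .
\]
Since $\eta_x=\partial_x\eta_0+\int_0^tv_x$, the identity \eqref{energy} implies
\begin{equation}\label{basic}
|\eta|\le A,\qquad \norm{\eta_x}+|u|_0\lesssim1,\qquad \int_0^{T'}\cD\lesssim1,\qquad \norm{\eta(t)-\eta(s)}_{H^1}\lesssim|t-s|^{1/2}.
\end{equation}

\subsection{Interpolation in the moving domain}

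\begin{lem}\label{interp}
Let $(u,\eta)$ be a $\cV$-solution. For all $\phi\in V_\eta$,
\begin{equation}\label{lady}
\norm\phi_4^2+[\phi]^2\lesssim|\phi|_0|\phi|_1 .
\end{equation}
Moreover, for almost every time,
\begin{gather}
\norm u_4+[u]+\norm v_\infty+\norm w_4\lesssim\cD^{1/4},\qquad \norm\ud_4+[\ud]\lesssim Y^{1/4}S^{1/2},\label{l4}\\
\cD\lesssim Y^{1/2},\qquad \norm{Ku}+\norm{w\cdot\nabla u}\lesssim\cD^{3/4},\qquad \norm{D_tu}+\norm{\partial_tu}\lesssim Y^{1/2}.\label{DY}
\end{gather}
\end{lem}

\begin{proof}
Extend $\phi$ by zero below the bottom and by $\psi(x)\zeta(y)e_2$ above $\Gamma_\eta$. Here $\zeta$ is a cut-off with $\zeta=1$ for $y\le A$ and $\zeta=0$ for $y\ge A+1$. The traces on $\Gamma_\eta$ agree. So the extension is bounded by $C|\phi|_0$ in $L^2(\T\times\R)$ and by $C|\phi|_1$ in $H^1(\T\times\R)$. On this cylinder we apply Ladyzhenskaya's inequality, and we apply the embedding $W^{1,1}(\T)\subset L^\infty(\T)$ to $x\mapsto\int|\phi|^2\dd y$. This gives \eqref{lady}. Now \eqref{l4} follows, since $\norm v_\infty^2\lesssim\norm v\norm{v_x}$ and $w$ vanishes for $y\le y_0$.

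Next, $\norm{Ku}\lesssim\norm v_{H^1}[u]\lesssim\cD^{3/4}$ and $\norm{w\cdot\nabla u}\le\norm v_\infty\norm{\nabla u}\lesssim\cD^{3/4}$. Take $\phi=u$ in \eqref{weak}. The convective term equals $\frac12\int|u|^2\dv w$, which is $O(\cD^{1/4})$. By \eqref{basic} we obtain $\cD\lesssim Y^{1/2}+\cD^{3/4}$, and hence $\cD\lesssim Y^{1/2}$. The last bound in \eqref{DY} follows from $D_tu=\ud+Ku$ and $\partial_tu=D_tu-w\cdot\nabla u$.
\end{proof}

\section{The time-derivative estimate}\label{s3}

Throughout this section $(u,\eta)$ is a $\cV$-solution with $\hat u\in C^2([0,T'];\cV)$. The finite-dimensional approximations of Section~\ref{s5} have this property.

\begin{prop}\label{timeder}
For all $t\le T'$,
\begin{equation}\label{Yest}
\sup_{[0,t]}Y+\int_0^tS^2\lesssim Y(0)+\Big(\int_0^tR^4\Big)^{1/2}.
\end{equation}
\end{prop}

The proof occupies the next two subsections.

\subsection{The differentiated system}
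We fix $\hat\phi\in\cV$ and differentiate \eqref{weak} with $\phi=P_\eta\hat\phi$, using \eqref{transport} and \eqref{K}. Afterwards we choose $\hat\phi=\partial_t\hat u(t)$, so that $\phi=\ud$ and $\psi=v_t$. With $c=u-w$ the result is
\begin{equation}\label{identity}
\tfrac12Y'+\norm{\nabla\ud}^2+\gamma\norm{v_{tx}}^2=-(J_1+J_2+J_3+J_4),
\end{equation}
where
\begin{align*}
J_1&=\int_{\Om_\eta}\big(\tfrac12|\ud|^2+Ku\cdot\ud\big)\dv w+\int_{\Om_\eta}D_t(Ku)\cdot\ud+\int_{\Om_\eta}D_tu\cdot K\ud,\\
J_2&=\int_{\Om_\eta}\Big(D_tc\cdot\nabla u+c\cdot\nabla D_tu-(c\cdot\nabla w)\cdot\nabla u+(\dv w)\,c\cdot\nabla u\Big)\cdot\ud+\int_{\Om_\eta}(c\cdot\nabla u)\cdot K\ud,\\
J_3&=\int_{\Om_\eta}\Big(\nabla(Ku)+(\dv w)\nabla u-2\nabla u\,\bD w\Big):\nabla\ud+\int_{\Om_\eta}\nabla u:\nabla(K\ud),\\
J_4&=\int_\T\big(g'(\eta_x)v_xv_{tx}+\kappa vv_t\big).
\end{align*}
The pressure does not occur, and $J_1,J_2,J_3$ contain no spatial derivative of $\eta$.

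\subsection{Estimates of the error terms}
Put $B=\cD Y+\cD^{1/2}R^2$. We bound each error term by a sum of products $B^\theta S^{2-2\theta}$ with $0<\theta\le1$. From \eqref{K} we read off
\begin{equation}\label{Kbounds}
\begin{gathered}
|\nabla w|\lesssim\norm{v_x}_\infty,\qquad |K\phi|\lesssim\norm{v_x}_\infty|\phi|,\qquad \norm{K\phi}\lesssim\cD^{1/2}[\phi],\\
\norm{\nabla(K\phi)}\lesssim\norm{v_x}_\infty\norm\phi_{H^1}+R\,[\phi].
\end{gathered}
\end{equation}
We have $\norm{v_x}_\infty^2\lesssim\cD^{1/2}R$, and $\cD^{5/2}\lesssim\cD Y$ by \eqref{DY}. Hence $\norm{v_x}_\infty^2\cD\lesssim\cD^{5/2}+\cD^{1/2}R^2\lesssim B$. Together with $[u]\lesssim\cD^{1/4}$ this gives
\begin{equation}\label{Lambda}
\norm{v_x}_\infty\cD^{1/2}+\norm{\nabla(Ku)}\lesssim B^{1/2}.
\end{equation}

\medskip\noindent{\bf Step 1. The inertial terms.}
Since $|\dv w|\lesssim\cD^{1/4}$, the first integral in $J_1$ is bounded by $C\cD^{1/4}Y\lesssim B$. Next,
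\[
D_t(Ku)=K(D_tu)+u_1\big(-v_t\chi'-v^2\chi\chi'',\ v_{tx}\chi+vv_x\chi\chi'\big).
\]
The $L^2$ norm of the second summand is at most $C(S+\cD^{3/4})[u]$. Its contribution is therefore bounded by
\[
C(S+\cD^{3/4})\,\cD^{1/4}Y^{1/2}\lesssim B^{1/2}S+B .
\]
For the two remaining terms,
\[
\int_{\Om_\eta}\big(|K(D_tu)||\ud|+|D_tu||K\ud|\big)\lesssim\norm v_{H^1}\norm{D_tu}\,[\ud]\lesssim\cD^{1/2}Y^{3/4}S^{1/2}\le B^{3/4}S^{1/2}.
\]

\medskip\noindent{\bf Step 2. The convective terms.}
In $J_2$ we insert $D_tu=\ud+Ku$ and $D_tc=\ud+Ku-D_tw$. The two terms that also occur in a fixed domain satisfy
\[
\norm{\nabla u}\norm\ud_4^2+\norm c_4\norm{\nabla\ud}\norm\ud_4\lesssim(\cD Y)^{1/2}S+(\cD Y)^{1/4}S^{3/2}.
\]
The field $D_tw=(v_t\chi+v^2\chi\chi')e_2$ is bounded pointwise by $C(S+\cD^{1/2})$. Thus
\[
\int_{\Om_\eta}|D_tw||\nabla u||\ud|\lesssim(S+\cD^{1/2})(\cD Y)^{1/2}\lesssim B^{1/2}S+B .
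\]
Every other term of $J_2$ contains one of $Ku$, $\nabla(Ku)$, $\nabla w$ and $K\ud$. By \eqref{Kbounds} and \eqref{Lambda}, these terms are bounded by
\[
C\big(\norm{v_x}_\infty\norm{\nabla u}+\norm{\nabla(Ku)}\big)\big(\norm u_4+\norm w_4\big)\norm\ud_4\lesssim B^{1/2}(\cD Y)^{1/4}S^{1/2}\le B^{3/4}S^{1/2}.
\]

\medskip\noindent{\bf Step 3. The viscous terms and the string.}
By \eqref{Lambda}, the first integral in $J_3$ is bounded by $CB^{1/2}S$. For the second one, \eqref{Kbounds} gives
\[
\norm{\nabla u}\norm{\nabla(K\ud)}\lesssim B^{1/2}S+\cD^{1/2}R\,Y^{1/4}S^{1/2}.
\]
The last product equals $(\cD^{1/2}R^2)^{1/2}(\cD Y)^{1/4}S^{1/2}$, so it is at most $B^{3/4}S^{1/2}$. Finally, $|J_4|\lesssim\cD^{1/2}S\le B^{1/2}S$, because $g'$ is bounded.

\medskip\noindent{\bf Step 4. Conclusion.}
We have $S^2\lesssim\norm{\nabla\ud}^2+\gamma\norm{v_{tx}}^2+Y$. Hence \eqref{identity} and Young's inequality yield
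\[
Y'+C^{-1}S^2\le C\cD Y+C\cD^{1/2}R^2 .
\]
By \eqref{basic}, $\int\cD\lesssim1$ and $\int_0^t\cD^{1/2}R^2\lesssim(\int_0^tR^4)^{1/2}$. Gr\"onwall's lemma proves \eqref{Yest}.\qed

\subsection{The initial acceleration}
Suppose that $u(0)\in H^2(\Om_{\eta_0})$. We take $\phi=\ud$ in \eqref{weak} at $t=0$, and use \eqref{korn}, \eqref{force} and \eqref{green} with $p=0$. At $t=0$ this gives
\begin{align*}
\norm\ud^2+\rho_s\norm{v_t}^2={}&\int_{\Om_{\eta_0}}\big(\Delta u-u\cdot\nabla u-Ku+w\cdot\nabla u\big)\cdot\ud\\
&+\int_\T\big(\eta_x\omega+g'(\eta_x)\eta_{xx}+\gamma v_{xx}-\kappa\eta\big)v_t .
\end{align*}
By \eqref{DY}, the terms with $Ku$ and $w\cdot\nabla u$ are $O(Y^{7/8})$ and can be absorbed. Therefore
\begin{equation}\label{Y0}
Y(0)\lesssim\Big(1+\norm\eta_{H^2}^2+\norm v_{H^2}^2+\norm{\Delta u-u\cdot\nabla u}^2+\norm{\eta_x\omega}_\Gamma^2\Big)\Big|_{t=0}.
\end{equation}

\section{The force on the string}\label{s4}

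In this section $(u,\eta)$ is a $\cV_n$-solution. Only the string equation is discretized, and the fluid equations hold exactly. We work at a fixed time at which \eqref{weak} and Lemma~\ref{interp} hold. With $f=\partial_tu+u\cdot\nabla u$ we have
\begin{equation}\label{stokesweak}
\int_{\Om_\eta}\nabla u:\nabla\phi=-\int_{\Om_\eta}f\cdot\phi\qquad\text{for all solenoidal }\phi\in H^1_0(\Om_\eta).
\end{equation}
No constant in this section depends on $n$.

\subsection{Boundedness of the velocity}
The next lemma uses only one feature of the shape of $\Om_\eta$: its complement is a union of vertical half-lines.

\begin{lem}\label{agmon}
We have $\norm u_\infty\lesssim Y^{1/4}$ and $\norm f\lesssim Y^{1/2}$.
\end{lem}

\begin{proof}
Let $z=u-Wv$, with $W$ from \eqref{lift}. This field is solenoidal, lies in $H_0^1(\Om_\eta)$, and satisfies $\norm z\lesssim1$ and $\norm{\nabla z}^2\lesssim\cD$. We extend $z$ and $f$ by zero and regard them as periodic functions on $\R^2$. Then $z=\nabla^\perp\Psi$ with $\Psi\in H^2_{\rm loc}(\R^2)$. The function $\Psi$ is constant on $\{y\ge\eta\}$ and on $\{y\le-b\}$.

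Let $\varrho=\frac14\min\{\delta,L\}\,Y^{-1/4}$. We consider balls $B_r$ centered at a Lebesgue point of $z$. The ball $B_\varrho$ meets at most one of the two sets above. For $4r\le\varrho$ put $\mathcal A=B_{4r}\setminus B_r$. We claim that there is an affine function $\ell$ with
\begin{equation}\label{poinc}
\Psi=\ell\ \text{ on }B_{2r}\setminus\Om_\eta,\qquad
\int_{\mathcal A}\big(r^{-4}|\Psi-\ell|^2+r^{-2}|\nabla(\Psi-\ell)|^2\big)\lesssim\int_{\mathcal A}|\nabla z|^2 .
\end{equation}
If $B_{2r}\subset\Om_\eta$, this is Poincar\'e's inequality on $\mathcal A$, applied twice. Otherwise a vertical half-line starts in $B_{2r}$ and runs through the interior of the complement of $\Om_\eta$. Let $\ell$ be the constant value of $\Psi$ on it. Then $\Psi-\ell$ and $\nabla\Psi$ vanish on an arc of every circle $\partial B_s$ with $2r<s<4r$. Poincar\'e's inequality on these circles gives the bound in \eqref{poinc} on $B_{4r}\setminus B_{2r}$. Poincar\'e's inequality on $\mathcal A$ extends it to all of $\mathcal A$.

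Let $\xi$ be a standard cut-off supported in $B_{2r}$ and equal to one on $B_r$. By \eqref{poinc}, the field $\phi=\nabla^\perp(\xi(\Psi-\ell))$ is admissible in \eqref{stokesweak}. It satisfies $\nabla\phi=\nabla z$ on $B_r$ and $\norm{\nabla\phi}_{L^2(\mathcal A)}\lesssim\norm{\nabla z}_{L^2(\mathcal A)}$. Moreover,
\[
\norm\phi_4\lesssim r^{1/2}\norm{\nabla\phi},\qquad \int_{B_{2r}}|\nabla Wv|^2\lesssim r\,\cD .
\]
Set $m(r)=\int_{B_r}|\nabla z|^2$ and $H=\cD+\norm f_{L^{4/3}(B_\varrho)}^2$. From \eqref{stokesweak} and Young's inequality we get
\[
m(r)\le C\big(m(4r)-m(r)\big)+CrH .
\]
Adding $Cm(r)$ to both sides gives $m(r)\le\theta\, m(4r)+rH$ with a fixed $\theta\in(\frac12,1)$. By iteration, $m(4^{-k}\varrho)\lesssim\theta^k(\cD+\varrho H)$ for all $k\geq0$. The means of $z$ over $B_r$ and $B_{4r}$ differ by at most $Cm(4r)^{1/2}$. Summing these differences, we obtain at the center of the balls
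\[
|z|\lesssim\varrho^{-1}\norm z+(\cD+\varrho H)^{1/2}.
\]
Now $\norm{\partial_tu}_{L^{4/3}(B_\varrho)}\lesssim\varrho^{1/2}Y^{1/2}$ and $\norm{u\cdot\nabla u}_{4/3}\lesssim\cD^{3/4}$. By \eqref{DY} and the choice of $\varrho$,
\[
\cD+\varrho H\lesssim\cD+\varrho^2Y+\varrho\,\cD^{3/2}\lesssim Y^{1/2}.
\]
Since $\norm{Wv}_\infty\lesssim\cD^{1/4}$, the first assertion follows. The second one follows from $\norm f\le\norm{\partial_tu}+\norm u_\infty\cD^{1/2}$ and \eqref{DY}.
\end{proof}

We also need the $H^2$ theory of the Stokes system. Its constant depends on the geometry. So we use it only to justify integrations by parts, and after the a-priori estimate has been closed.

\begin{lem}\label{stokes}
We have $u\in H^2(\Om_\eta)$, and there is a pressure $p$ with $\Delta u-\nabla p=f$ and
\[
\norm u_{H^2}+\norm{\nabla p}\le C\big(\norm\eta_{H^2}\big)\big(\norm f+\norm v_{H^2}+\norm u_{H^1}\big).
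\]
\end{lem}

\begin{proof}
We quote the following estimate from \cite{GH}; see also \cite[Theorem 3.1]{Br}. Consider a periodic channel $\{0<y<h(x)\}$ with $\norm h_{H^2}+\norm{1/h}_\infty\le M$. Prescribe a right-hand side $f\in L^2$, zero velocity on the bottom, and the velocity $ve_2$ on the top, where $v\in H^{3/2}$ has mean zero. Then the solution of the Stokes system satisfies $\norm u_{H^2}+\norm{\nabla p}\le C(M)(\norm f+\norm v_{H^{3/2}})$. This settles the case $b<\infty$.

Let $b=\infty$. De Rham's theorem provides $p$. The interior estimates for the Stokes system \cite{Ga}, summed over vertical translates of a fixed cylinder, give the bound on $\{y<y_0+3\delta/4\}$. The vertical flux of $u$ vanishes, so $u=\nabla^\perp\Psi$ with $\Psi$ periodic. We normalize $\Psi$ and $p$ to have mean zero on $\T\times(y_0,y_0+\delta/2)$. The pair $(\nabla^\perp(\chi\Psi),\chi p)$ solves a Stokes system in $\{y_0<y<\eta\}$, with a right-hand side bounded in $L^2$ by $C(\norm f+\norm u_{H^1})$. The quoted estimate applies to it.
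\end{proof}

We fix the constant in $p$ by $\int_\T F=0$, with $F$ as in \eqref{force}. We take $\phi=W\psi$ with $\psi\in\cP_n$ in \eqref{weak}, and use \eqref{korn} and \eqref{green}. This gives
\begin{equation}\label{projected}
\rho_sv_t-\gamma v_{xx}=\Pi_n\big(F+\partial_x(g(\eta_x))-\kappa\eta\big).
\end{equation}

\subsection{The vorticity on the string}

\begin{lem}\label{rellich}
We have $\norm\omega_\Gamma^2\lesssim\cD^{1/2}Y^{1/2}$.
\end{lem}

\begin{proof}
We multiply $\Delta u-\nabla p=f$ by
\[
\phi=\chi\,\partial_yu+\chi'u_1e_1=\big(\partial_y(\chi u_1),-\partial_x(\chi u_1)\big)\in H^1(\Om_\eta).
\]
This field is solenoidal and vanishes for $y\le y_0+\delta/4$. By \eqref{traces} it is tangent to $\Gamma_\eta$. Hence $\int\nabla p\cdot\phi=0$. Integration by parts gives
\[
\int_{\Om_\eta}\Delta u\cdot\chi\,\partial_yu=\int_{\Gamma_\eta}\Big((\nu\cdot\nabla u)\cdot\partial_yu-\tfrac12|\nabla u|^2\Big)\dd x+\int_{\Om_\eta}\chi'\Big(\tfrac12|\nabla u|^2-|\partial_yu|^2\Big).
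\]
By \eqref{traces}, twice the boundary integrand equals
\[
(1+\eta_x^2)|\partial_yu|^2-|\partial_xu+\eta_x\partial_yu|^2=(1+\eta_x^2)^2a^2-v_x^2=(\omega-v_x)^2-v_x^2 .
\]
The function $\chi'$ vanishes near $\partial\Om_\eta$, so $\int\chi'u_1\Delta u_1=-\int\nabla(\chi'u_1)\cdot\nabla u_1=O(\cD)$. Altogether,
\[
\norm{\omega-v_x}_\Gamma^2\le\norm{v_x}^2+C\cD+2\norm f\norm\phi\lesssim\cD+\cD^{1/2}\norm f .
\]
We conclude by Lemma~\ref{agmon} and \eqref{DY}.
\end{proof}

\subsection{The pressure on the string}

\begin{lem}\label{pressure}
We have $\norm F^2\lesssim(1+\norm{\eta_x}_\infty^2)\norm\omega_\Gamma^2+Y$.
\end{lem}

\begin{proof}
Let $\bar p$ be the mean of $p$ over the flat strip $\Sigma=\T\times(y_0,y_0+\delta/2)$, and let $q=p-\bar p$. Ne\v cas' inequality on $\Sigma$ (see \cite{Ga}) gives
\begin{equation}\label{necas}
\norm q_{L^2(\Sigma)}\lesssim\norm{\Delta u-f}_{H^{-1}(\Sigma)}\lesssim Y^{1/2}.
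\end{equation}
The momentum equation reads $f_1=-\omega_y-q_x$ and $f_2=\omega_x-q_y$. Therefore the field $Q=(-2q\omega,\ q^2-\omega^2)$ satisfies
\[
\dv Q=2\omega f_1-2qf_2\quad\text{in }\Om_\eta,\qquad Q\cdot\nu=(F-\bar p)^2-(1+\eta_x^2)\,\omega^2\quad\text{on }\Gamma_\eta .
\]
For the second identity we used \eqref{force}. The divergence theorem for the $W^{1,1}$ field $\chi e^{-y}Q$ yields
\begin{align*}
\int_\T e^{-\eta}(F-\bar p)^2\dd x+\int_{\Om_\eta}\chi e^{-y}q^2
={}&\int_{\Gamma_\eta}e^{-\eta}(1+\eta_x^2)\,\omega^2\dd x+\int_\Sigma\chi'e^{-y}(q^2-\omega^2)\\
&+\int_{\Om_\eta}\chi e^{-y}\big(\omega^2+2\omega f_1-2qf_2\big).
\end{align*}
We use $2|qf_2|\le q^2+f_2^2$, so that the integrals of $\chi e^{-y}q^2$ cancel. The exponential weights are bounded above and below, since $|y|\le A+1$ wherever they occur. By \eqref{necas} and Lemma~\ref{agmon},
\[
\norm{F-\bar p}^2\lesssim(1+\norm{\eta_x}_\infty^2)\norm\omega_\Gamma^2+Y .
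\]
Finally $\norm F\le\norm{F-\bar p}$, because $F$ has mean zero.
\end{proof}

\begin{prop}\label{Rprop}
Every $\cV_n$-solution satisfies $R^2\lesssim\cD^{1/2}\big(Y+\norm{\eta_{xx}}^2\big)$ for almost every time.
\end{prop}

\begin{proof}
By \eqref{basic}, $\norm{\eta_x}_\infty^2\le2\norm{\eta_x}\norm{\eta_{xx}}\lesssim\norm{\eta_{xx}}$. Lemmas~\ref{rellich} and \ref{pressure} give
\[
\norm F^2\lesssim(1+\norm{\eta_{xx}})\,\cD^{1/2}Y^{1/2}+Y\lesssim\cD^{1/2}\big(Y+\norm{\eta_{xx}}^2\big).
\]
By \eqref{projected}, $R^2\lesssim Y+\norm{\eta_{xx}}^2+\norm F^2$.
\end{proof}

\section{Construction of a strong solution}\label{s5}

Section~\ref{s3} requires two time derivatives, whereas Section~\ref{s4} requires the exact fluid equations. We therefore discretize both the fluid and the string, and we remove the two discretizations one after the other.

\subsection{Galerkin approximations}
We keep $\eta_0$ and approximate the other data by
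\[
\eta_1^n=\Pi_n\eta_1,\qquad u_0^n=u_0+W(\eta_1^n-\eta_1).
\]
Then $u_0^n\in P_{\eta_0}\cV_n$, and $(u_0^n,\eta_1^n)\to(u_0,\eta_1)$ in $H^2\times H^2$. We take $n$ so large that these data have energy at most $E_0+1$, and that the right-hand side of \eqref{Y0} is at most $2X_0$.

\medskip\noindent{\bf Step 1. The finite-dimensional problem.}
Choose increasing finite-dimensional subspaces $\cV_{n,m}\subset\cV_n$ which contain $P_{\eta_0}^{-1}u_0^n$ and whose union is dense. For $\cV=\cV_{n,m}$, equation \eqref{weak} together with $\partial_t\eta=v$ is an ordinary differential equation for $(\eta,\hat u)\in(\eta_0+\cP_n)\times\cV_{n,m}$. Its mass matrix is positive definite. After pulling back to $\Om_0$, all its coefficients are $C^1$ functions of $(\eta,\hat u)$ on the set $\eta>y_0+\delta/2$. So it has a unique local $C^2$ solution with $u(0)=u_0^n$.

By \eqref{energy}, this solution exists up to a time $T_{n,m}$ which is either $T$ or the first time at which $\min\eta=y_0+\delta$. Since $\eta\ge-A$ and $\delta<1$, the second case requires $y_0=-b$. Thus $\tau=T_{n,m}$ satisfies
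\begin{equation}\label{alt}
\tau=T,\qquad\text{or}\qquad b<\infty\ \text{ and }\ \lim_{t\to\tau}\min_\T\,(b+\eta(t))=\delta .
\end{equation}
The H\"older bound in \eqref{basic} shows that $T_{n,m}$ is bounded from below, uniformly in $n$ and $m$. It also shows that \eqref{alt} persists in the two limits below.

\medskip\noindent{\bf Step 2. The limit $m\to\infty$.}
For fixed $n$ we have $R\le C_n\norm v\le C_n$. So Proposition~\ref{timeder} and \eqref{Y0} bound $\sup Y+\int S^2$ independently of $m$. Along a subsequence $T_{n,m}\to T_n$, and the following holds for every $T'<T_n$.
\begin{itemize}
\item The displacements converge in $C^1([0,T'];H^2(\T))$, since $\cP_n$ has finite dimension.
\item The fields $\hat u$ converge weakly in $H^1(0,T';V_0)$, weakly-$*$ in $W^{1,\infty}(0,T';L^2)$, and strongly in $C([0,T'];L^4)$ on bounded parts of $\Om_0$.
\end{itemize}
The convective term is bounded in $L^\infty(0,T';L^{4/3})$, and these convergences identify its weak limit. We can therefore pass to the limit in \eqref{weak}, written on $\Om_0$ and integrated against a function of time. By density we obtain a $\cV_n$-solution $(u^n,\eta^n)$. The function $R$ converges uniformly. So lower semicontinuity in \eqref{Yest} gives, for this solution,
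\begin{equation}\label{Yn}
\operatorname*{ess\,sup}_{(0,t)}Y+\int_0^tS^2\lesssim X_0+I(t)^{1/2},\qquad I(t):=\int_0^tR^4,\qquad t<T_n .
\end{equation}

\subsection{The uniform estimate}
Since $\eta_{xx}=\partial_x^2\eta_0+\int_0^tv_{xx}$, we also have $\norm{\eta_{xx}(t)}^2\lesssim X_0+I(t)^{1/2}$. Proposition~\ref{Rprop} and \eqref{Yn} now give
\[
I'=R^4\lesssim\cD\big(Y+\norm{\eta_{xx}}^2\big)^2\lesssim\cD\,(X_0^2+I).
\]
As $\int\cD\lesssim1$, Gr\"onwall's lemma yields $I\lesssim X_0^2$. Hence $(u^n,\eta^n)$ satisfies, uniformly in $n$,
\begin{equation}\label{final}
\operatorname*{ess\,sup}_{(0,T_n)}\big(Y+\norm{\eta_{xx}}^2\big)+\int_0^{T_n}S^2\lesssim X_0 .
\end{equation}

\subsection{Existence of a strong solution}

\begin{prop}\label{exist}
There are $\tau\in(0,T]$ and a triple $(u,p,\eta)$ which is a strong solution on $[0,T']$ for all $T'<\tau$. It satisfies \eqref{alt}, and it satisfies the estimate of Theorem~\ref{main}(c) on $(0,\tau)$.
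\end{prop}

\begin{proof}
Along a subsequence $T_n\to\tau$. Fix $T'<\tau$. By \eqref{final}, \eqref{DY} and Proposition~\ref{Rprop}, the quantities $\cD$, $R$ and $\norm{\partial_tu^n}$ are bounded in $L^\infty(0,T')$. By Lemmas~\ref{agmon} and \ref{stokes}, so are $\norm{u^n}_{H^2}$ and $\norm{\nabla p^n}$. The normalization $\int_\T F^n=0$ bounds the mean of $p^n$ on the string. Thus $(u^n,p^n,\eta^n)$ is bounded in the class of strong solutions.

Along a further subsequence, $\eta^n\to\eta$ in $C^1([0,T']\times\T)$. On bounded parts of $\Om_0$, the functions $u^n\circ\Phi_{\eta^n}$ converge in $C([0,T'];L^2)$, and $(u^n,\nabla u^n,p^n)\circ\Phi_{\eta^n}$ converges weakly-$*$ in $L^\infty(0,T';H^1)$. On compact subsets of the limiting space-time domain, $u^n$ converges strongly, while its derivatives and $p^n$ converge weakly. This identifies the limits and gives \eqref{fluid} and \eqref{init}.

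The traces on $\partial\Om_0$ converge weakly. So \eqref{kin} holds, and $F^n=p^n+\eta^n_x\omega^n$ converges weakly to $F$. Passing to the limit in \eqref{projected} gives \eqref{string}, since all terms have mean zero. The estimate follows from \eqref{final} and \eqref{DY} by lower semicontinuity.
\end{proof}

\subsection{Uniqueness}
The energy of a difference of two solutions controls only one spatial derivative of the displacement, while the Piola transform uses two. We regain the missing derivative by flattening with a harmonic extension, as in \cite{Be}.

\begin{prop}\label{unique}
Two strong solutions $(u,p,\eta)$ and $(\tilde u,\tilde p,\tilde\eta)$ with the same initial values coincide.
\end{prop}

\begin{proof}
In this proof the constants may depend on both solutions. It suffices to treat a short initial interval, since the argument can be restarted at the last time of coincidence.

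Let $\zeta=\tilde\eta-\eta$ and $s=y-\eta(t,x)<0$. Define
\[
\theta(t,x,y)=\vartheta(s)\,\big(e^{s|\partial_x|}\zeta(t)\big)(x).
\]
Here $\vartheta$ is a cut-off which equals one near $s=0$, with support so small that $\theta$ vanishes near the bottom. Taking norms in $x$ at fixed $s$, the bounds for the Poisson kernel and the chain rule give
\begin{align*}
\norm{\nabla\theta}_{L^3_x}&\lesssim|s|^{-1/6}\norm\zeta_{H^1},&
\norm{\theta_t}_{L^3_x}&\lesssim\norm{\zeta_t}_{H^1}+|s|^{-1/6}\norm\zeta_{H^1},\\
\norm{\nabla^2\theta}_{L^2_x}&\lesssim|s|^{-1}\norm\zeta_{H^1},&
\norm{\nabla\theta_t}_{L^2_x}&\lesssim\norm{\zeta_t}_{H^1}+|s|^{-1}\norm\zeta_{H^1}.
\end{align*}
For the term of $\nabla^2\theta$ that contains $\eta_{xx}$ we used $\norm{\theta_y}_{L^\infty_x}\lesssim|s|^{-1/2}\norm\zeta_{H^1}$. Moreover $\norm{\nabla\theta}_\infty\lesssim\norm\zeta_{H^2}\lesssim t$. So for small $t$ the map $\Xi(x,y)=(x,y+\theta)$ is a $C^1$ diffeomorphism from $\Om_\eta$ onto $\Om_{\tilde\eta}$. Put
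\[
U=\tilde u\circ\Xi,\qquad r=U_1\,(\theta_y,-\theta_x),\qquad \phi=U+r-u .
\]
The field $U+r$ is the Piola pull-back of $\tilde u$. Hence $\phi\in V_\eta$, with wall velocity $\zeta_t$.

The function $U$ is bounded, $\partial_tU$ is bounded in $L^2$, and $\nabla U$ is bounded in $L^6$. On the support of $\theta$, the function $\tilde p\circ\Xi$ is bounded in $L^6$. Since $\tilde u_1\in H^2\subset C^{0,3/4}$ vanishes on $\Gamma_{\tilde\eta}$, we have $|U_1|\lesssim|s|^{3/4}$. As $|s|^{-1/4}$ is square integrable near zero, it follows that
\begin{equation}\label{rbound}
\begin{gathered}
\norm r_{H^1}+\norm{\nabla\theta}_3\lesssim\norm\zeta_{H^1},\qquad \norm{\theta_t}_3\lesssim\norm\zeta_{H^1}+\norm{\zeta_t}_{H^1},\\
\Big|\int_{\Om_\eta}\partial_tr\cdot\phi\Big|\lesssim\norm\zeta_{H^1}\norm\phi_{H^1}+\norm{\zeta_t}_{H^1}\norm\phi .
\end{gathered}
\end{equation}

Let $f=\partial_tu+u\cdot\nabla u$, and define $\tilde f$ likewise. We apply \eqref{green} to $(\tilde u,\tilde p)$ with the test field $\phi\circ\Xi^{-1}$ and change variables. From this we subtract \eqref{green} for $(u,p)$ with the test field $\phi$. Using $\dv\phi=0$ and \eqref{korn}, we find
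\begin{align*}
&\int_{\Om_\eta}(\tilde f\circ\Xi-f)\cdot\phi+\norm{\nabla\phi}^2+\int_\T(\tilde F-F)\zeta_t\\
&\qquad\lesssim\norm{\nabla r}\norm{\nabla\phi}+\int_{\Om_\eta}|\nabla\theta|\Big(|\tilde f\circ\Xi||\phi|+\big(|\nabla U|+|\tilde p\circ\Xi|\big)|\nabla\phi|\Big)\lesssim\norm\zeta_{H^1}\norm\phi_{H^1}.
\end{align*}
By the chain rule,
\[
\tilde f\circ\Xi-f=(\partial_t+u\cdot\nabla)(\phi-r)+(\phi-r)\cdot\nabla U+O\big((|\theta_t|+|\nabla\theta|)|\nabla U|\big).
\]
The domain moves with $u$, so $\int(\partial_t\phi+u\cdot\nabla\phi)\cdot\phi=\frac12\frac{\mathrm d}{\mathrm dt}\norm\phi^2$. We express $\tilde F-F$ by \eqref{string} and recall that $g$ is Lipschitz. With \eqref{rbound}, the quantity $N=\norm\phi^2+\rho_s\norm{\zeta_t}^2+\norm\zeta_{H^1}^2$ then satisfies
\[
\tfrac12N'+\norm{\nabla\phi}^2+\gamma\norm{\zeta_{tx}}^2\lesssim N+N^{1/2}\big(\norm{\nabla\phi}+\norm{\zeta_{tx}}\big).
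\]
Since $N(0)=0$, Gr\"onwall's lemma gives $N=0$. Thus $\tilde\eta=\eta$ and $\tilde u=u$. The pressures agree by \eqref{fluid} and \eqref{string}.
\end{proof}

\subsection{Proof of Theorem~\ref{main} and Corollary~\ref{cor}}
Let $T^*$ be the supremum of all times up to which a strong solution exists. It is positive by Proposition~\ref{exist}. By Proposition~\ref{unique}, these solutions are restrictions of a single one.

Suppose that $T^*<\infty$. By \eqref{energy}, $\eta$ extends to a continuous function from $[0,T^*]$ to $H^1(\T)$. We apply Proposition~\ref{exist} with $T=T^*+1$ and any small $\delta$. Then $\tau\le T^*<T$, so the second case of \eqref{alt} holds. In particular $b<\infty$, which proves (a). Furthermore, the continuous function $t\mapsto\min(b+\eta(t))$ takes arbitrarily small values on $[0,T^*]$. It is positive on $[0,T^*)$, so it vanishes at $T^*$. This proves (b).

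For (c) we may assume $\delta\le1$, and we apply Proposition~\ref{exist} with $T$ and $\delta/2$. By uniqueness the second case of \eqref{alt} is impossible. So $\tau=T$, and the estimate holds on $(0,T)$.

To prove the corollary, suppose that $T^*<\infty$. By (b) there is a point $x_0$ with $\eta(T^*,x_0)=-b$. Since $\eta$ has mean zero,
\[
Lb=\Big|\int_{x_0}^{x_0+L}\Big(x-x_0-\frac L2\Big)\eta_x(T^*,x)\dd x\Big|\le\Big(\frac{L^3}{12}\Big)^{1/2}\norm{\eta_x(T^*)}.
\]
Hence $E_0\ge\frac\beta2\norm{\eta_x(T^*)}^2\ge6\beta b^2/L$, contrary to the assumption.\qed

\end{document}
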